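\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Prob}[1]{\mathrm{prob}\{#1\}}
\newcommand{\MTF}{\mathrm{MTF}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Path}{path}
\DeclareMathOperator{\Left}{left}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Example}[Definition]{Example}

\title{Smallest Enclosing Balls with Move-to-Front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Welzl's algorithm for the smallest enclosing ball of $n$ points in $\R^d$ is
commonly run with the \emph{move-to-front heuristic}: the points are shuffled
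once, and a point found outside the current ball is moved to the front of the
list. Welzl proposed the heuristic in 1991, observed large speedups, and left
its analysis open.

We show that the expected running time is linear in every fixed dimension,
and we determine the leading constant. For fixed $d\geq2$, the worst-case
expected number of containment tests is $(2^{d+1}-1+o(1))\,n$. Without the
heuristic, the constant is $\lfloor(e-1)(d+1)!\rfloor$. The upper bound comes
with a tail estimate, and it holds in an abstract setting that also covers
linear programming and allows degenerate input. For points drawn uniformly
from a ball, we show that the constant drops to $O(d^{3/2})$.
\end{abstract}

\section{Introduction}

A randomized incremental algorithm goes through its input in random order and
repairs its solution whenever the next element does not fit. The smallest disk
enclosing $n$ points in the plane is the textbook case~\cite{Welzl}. Suppose
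that we know the smallest disk for the first $j-1$ points. If it contains the
$j$-th point, there is nothing to do. Otherwise that point lies on the
boundary of the new disk, and we go through the first $j-1$ points again, with
one boundary point prescribed. Three prescribed points determine the disk. As
the $j$-th point causes a repair with probability at most $3/j$, the expected
number of containment tests comes out as at most $10n$.

Each repair forgets what has been learned so far. A point that was once
outside the current disk is likely to matter again, so it seems better to look
at it early. This is the \emph{move-to-front heuristic}: keep the points in a
list, shuffle the list once, and after each repair move the offending point to
the front.

The effect grows with the dimension. In $\R^d$, a ball is determined by
$\delta=d+1$ points. Welzl's algorithm without the heuristic, like the linear
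programming algorithm of Seidel~\cite{Seidel} on which it is based, performs
at most $c_\delta n$ tests in expectation, where $c_0=0$ and $c_k=1+kc_{k-1}$.
This gives $c_\delta=\lfloor(e-1)\delta!\rfloor$, which is about
$7\cdot10^7$ for $d=10$. Welzl found that the heuristic makes such dimensions
tractable in practice, but he reported that he did not know how to analyze
it~\cite{Welzl}. The heuristic has become part of standard implementations,
among them those in the CGAL library and G\"artner's code~\cite{Gaertner}. To
our knowledge, not even a linear bound on its expected running time has been
published.

The obstacle is that the list does not stay random. After the first repair,
its order depends on the geometry and on the history of the computation, and
the $j$-th point is no longer a random one among the first $j$. Good bounds
are known for other algorithms that retain information. Sharir and
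Welzl~\cite{SW} pass a basis to each recursive call and obtain $O(2^\delta n)$
tests; see also~\cite{MSW}. Clarkson~\cite{Clarkson} collects violated
constraints and obtains a leading term that is polynomial in $\delta$. Both
analyses rely on fresh random choices throughout the computation. Replacing
such choices by a single random permutation can change the expected running
time, as Friedmann, Hansen and Zwick found for the Random-Facet
rule~\cite{FHZ}.

Here we analyze the heuristic in its original form. Let $T$ be the number of
tests. For fixed $\delta$ and $n\rightarrow\infty$, our results concern the
multiplier $Z$ in the bound
\begin{equation}\label{eq:form}
\E[T]\leq(Z+o(1))\,n.
\end{equation}
\begin{itemize}
\item For every \emph{boundary space} (Definition~\ref{def:space}), and in
  particular for smallest enclosing balls and linear programs, we prove
  \eqref{eq:form} with $Z=2^\delta-1$ in Theorem~\ref{thm:upper}. The error
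  term is polylogarithmic in $n$, and there is an exponential tail estimate.
\item For smallest enclosing balls, this value of $Z$ is best possible in
  every dimension $d\geq2$, by Theorem~\ref{thm:lower}. Without the heuristic,
  $Z=c_\delta$ is best possible, by Lemma~\ref{lem:plain}. So the heuristic
  lowers the worst-case constant from $10$ to $7$ in the plane, and from $41$
  to $15$ in space.
\item For points drawn uniformly from a ball, we prove \eqref{eq:form} with
  $Z=O(d^{3/2})$ in Theorem~\ref{thm:random}.
\end{itemize}

The upper bounds rest on the following observation. Whenever the algorithm
tests a point that has never caused a repair, its current ball is the smallest
enclosing ball of all points that have. Neither the prescribed boundary points
nor the order at the front of the list play a role. Up to lower-order terms,
the algorithm therefore runs a much simpler process, and this process can be
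analyzed backwards.

Section~\ref{sec:basics} introduces the model and the algorithm, and reduces
the algorithm to the simpler process. The upper bound is proved in
Section~\ref{sec:upper} and the matching lower bound in
Section~\ref{sec:lower}. Section~\ref{sec:plain} deals with the algorithm
without the heuristic, and Section~\ref{sec:random} with random points.

\section{Definitions and Basics}\label{sec:basics}

We write $G+h$ for $G\cup\{h\}$, $G-h$ for $G\setminus\{h\}$, and $[m]$ for
$\{1,\ldots,m\}$. The $s$-th harmonic number is $\lambda_s$, with
$\lambda_0=0$.

\subsection{Spaces}

The following definition collects the properties on which the algorithms of
Seidel~\cite{Seidel} and Welzl~\cite{Welzl} are built.

\begin{Definition}\label{def:space}
Let $H$ be a finite set of \emph{constraints}, $\X$ a set of \emph{solutions},
and $w$ a function from $\X$ to a totally ordered set. For each $h\in H$, let
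sets $\partial S_h\subseteq S_h\subseteq\X$ be given. A solution $x$
\emph{violates} $h$ if $x\notin S_h$. For $P,B\subseteq H$, put
\[
\X(P,B)=\{x\in\X:\ x\in S_h\mbox{ for all }h\in P,\ \
x\in\partial S_h\mbox{ for all }h\in B\}.
\]
These data form a \emph{boundary space} of dimension at most $\delta\geq1$ if
$\X(H,\emptyset)\neq\emptyset$ and the following conditions hold.
\begin{itemize}
\item[(i)] Every nonempty set $\X(P,B)$ has a unique element that minimizes
  $w$. We denote it by $\opt(P,B)$, and we abbreviate
  $\opt(G)=\opt(G,\emptyset)$ and $w(G)=w(\opt(G))$. \textbf{(uniqueness)}
\item[(ii)] If $\X(P+h,B)\neq\emptyset$ and $\opt(P,B)$ violates $h$, then
  $\opt(P+h,B)\in\partial S_h$. \textbf{(tightness)}
\item[(iii)] Every $G\subseteq H$ has a subset $F$ with $|F|\leq\delta$ and
  $\opt(F)=\opt(G)$.
\item[(iv)] If $\X\supsetneq\X(\emptyset,\{b_1\})\supsetneq\cdots\supsetneq
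  \X(\emptyset,\{b_1,\ldots,b_\delta\})$, then the last of these sets has at
  most one element.
\end{itemize}
\end{Definition}

\begin{Example}[Smallest enclosing ball~\cite{Welzl}]
Let $H\subseteq\R^d$ be finite. The solutions are the closed balls, with $w$
the radius, and the empty ball, with value $-1$. The set $S_h$ consists of the
balls containing $h$, and $\partial S_h$ of those with $h$ on their boundary.
Conditions (i)--(iii) hold with $\delta=d+1$~\cite{Welzl}. For (iv), represent
the ball with center $c$ and radius $\rho$ by $(c,\rho^2-\|c\|^2)\in\R^{d+1}$.
Each $\partial S_h$ is then a hyperplane, so every strict inclusion lowers the
dimension. No general position is needed.
\end{Example}

\begin{Example}[Linear programming~\cite{Seidel}]
Let $\X\subseteq\R^d$ be a compact box and $H$ a finite set of closed
halfspaces with a common point in $\X$. Let $S_h$ and $\partial S_h$ be the
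intersections of $\X$ with $h$ and with its bounding hyperplane. If $w$ is a
linear function with ties broken lexicographically, we obtain a boundary space
with $\delta=d$.
\end{Example}

A minimizer remains a minimizer in every subset that contains it:
\begin{equation}\label{eq:sandwich}
\opt(P,B)\in\X(P',B')\subseteq\X(P,B)\quad\Rightarrow\quad
\opt(P',B')=\opt(P,B).
\end{equation}
In particular, the conclusion of tightness can be written as
\begin{equation}\label{eq:tight}
\opt(P+h,B)=\opt(P,B+h).
\end{equation}

An element $h\in G$ is \emph{extreme} in $G$ if $\opt(G-h)$ violates $h$. The
next lemma is familiar from LP-type problems~\cite{GW}.

\begin{Lemma}\label{lem:extreme}
Let $F\subseteq G\subseteq H$ and $h\in G$.
\begin{itemize}
\item[(i)] $w(F)\leq w(G)$, with equality if and only if $\opt(F)=\opt(G)$.
\item[(ii)] $h$ is extreme in $G$ if and only if $w(G-h)<w(G)$.
\item[(iii)] $G$ has at most $\delta$ extreme elements.
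\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) follows from $\X(G,\emptyset)\subseteq\X(F,\emptyset)$ and uniqueness.
By \eqref{eq:sandwich}, $\opt(G-h)$ equals $\opt(G)$ exactly if it does not
violate $h$, and this gives (ii). If $F$ is as in
Definition~\ref{def:space}~(iii) and $h\notin F$, then
$w(F)\leq w(G-h)\leq w(G)=w(F)$. So all extreme elements are in $F$.
\end{proof}

\subsection{The algorithm}

The constraints are stored in a global list $L[1],\ldots,L[n]$. The following
procedure is Welzl's~\cite{Welzl}, in the iterative form of~\cite{Gaertner}.

\begin{quote}
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
$\MTF(i,B)$:\\
\>$x:=\opt(\emptyset,B)$\\
\>\textbf{if} $|B|=\delta$ \textbf{then return} $x$\\
\>\textbf{for} $j=1,\ldots,i$ \textbf{do}\\
\>\>$h:=L[j]$\\
\>\>\textbf{if} $x$ violates $h$ \textbf{then}\qquad(this is a \emph{test} of $h$)\\
\>\>\>$x:=\MTF(j-1,B+h)$\\
\>\>\>move $h$ to the front of $L$\\
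\>\textbf{return} $x$
\end{tabbing}
\end{quote}

The \emph{move-to-front algorithm} fills $L$ with a uniformly random ordering
$h_1,\ldots,h_n$ of $H$ and calls $\MTF(n,\emptyset)$. We let $T$ be the total
number of tests and $C$ the total number of calls. For balls, a test takes
$O(d)$ arithmetic operations, and computing $\opt(\emptyset,B)$ takes
$O(d^3)$.

The first $i$ entries of $L$ form the \emph{range} of the call $\MTF(i,B)$.
Iteration $j$ permutes only the first $j$ entries. Hence it tests the element
that was at position $j$ when the call began.

\begin{Lemma}[\cite{Welzl}]\label{lem:correct}
Consider a call $\MTF(i,B)$ made by the algorithm, and let $P_j$ be the set of
the first $j$ entries of $L$ at its start. After iteration $j$ we have
$x=\opt(P_j,B)$, and the call returns $\opt(P_i,B)$. If $|B|=\delta$, the
returned solution is the only element of $\X(\emptyset,B)$.
\end{Lemma}

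\begin{proof}
Say that a call is valid if $\X(P_i,B)\neq\emptyset$ and the elements of $B$,
in the order in which they were added, define a strictly decreasing chain as
in Definition~\ref{def:space}~(iv). The initial call is valid. We show by
induction on $i$ that a valid call has the stated properties and makes only
valid calls.

For $|B|=\delta$, this follows from Definition~\ref{def:space}~(iv). Otherwise,
consider iteration $j$, with $x=\opt(P_{j-1},B)$. If $x$ does not violate $h$,
then $x=\opt(P_j,B)$ by \eqref{eq:sandwich}. If it does, then
$\opt(P_j,B)=\opt(P_{j-1},B+h)$ by \eqref{eq:tight}, and
$x\in\X(\emptyset,B)\setminus\X(\emptyset,B+h)$. So the recursive call is valid
and returns $\opt(P_j,B)$.
\end{proof}

\subsection{First-violator sequences}

For $0\leq s\leq n$, let $R_s=\{h_1,\ldots,h_s\}$. We write $\pos(h_s)=s$ for
the \emph{initial} position of an element.

\begin{Definition}\label{def:sequence}
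The \emph{first-violator sequence at stage $s$} is obtained as follows. Put
$G_0=R_s$. As long as $\opt(G_t)$ violates some element of $H$, let $a_{t+1}$
be the one with smallest initial position, and put $G_{t+1}=G_t+a_{t+1}$. The
length of the resulting sequence $a_1,a_2,\ldots$ is $N_s$. The \emph{depth} of
$a_t$ is the number of indices $u\in[t]$ such that
\[
\pos(a_u)=\max\{\pos(a_u),\pos(a_{u+1}),\ldots,\pos(a_t)\}.
\]
For the sequence at stage $0$, we set $N=N_0$ and
\[
W=n+\sum_{t:\ a_t\text{ has depth less than }\delta}(\pos(a_t)-1).
\]
\end{Definition}

Note that $w(G_0)<w(G_1)<\cdots$. The definition mentions neither boundary
constraints nor a changing list. Nevertheless, it describes the cost of the
algorithm.

\begin{Lemma}\label{lem:reduction}
For every initial ordering, $W\leq T\leq W+N^\delta$ and $C\leq1+N^\delta$.
\end{Lemma}

\begin{proof}
An element is \emph{idle} until a test finds it violated for the first time.
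This test \emph{activates} it. The call started by an activation is
\emph{outer}, and so is the initial call. All other calls are \emph{inner}. An
activated element is \emph{pending} while its outer call is running, and
\emph{moved} afterwards.

The moved elements form a prefix of $L$, and the other elements follow in
their initial order. A pending element is outside the range of its outer call,
so it is not tested. An inner call is therefore started by a moved element,
its range consists of moved elements, and it activates nothing. Hence, when an
idle element is tested, all running calls are outer, and $B$ is the set of
pending elements. At the start of an outer call, its range consists of all
moved elements, followed by idle ones. We refer to the iterations that test the
former as the \emph{opening} of the call. All later iterations test idle
elements.

Let $a_1,a_2,\ldots$ be the activated elements in order of activation, and let
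$A_t=\{a_1,\ldots,a_t\}$. We will show that this is the first-violator sequence
at stage $0$. \emph{Epoch} $t$ begins with the outer call of $a_t$, or with the
initial call if $t=0$. It ends with the next activation, or with termination.

Let $b_1,\ldots,b_\ell$ be the pending elements at the start of epoch $t$, in
order of activation, and let $B_i=\{b_1,\ldots,b_i\}$. By
Lemma~\ref{lem:correct}, the opening of the new call produces the solution
\[
y_t=\opt(A_t\setminus B_\ell,B_\ell).
\]
If $\ell=\delta$, the call returns this solution at once. The solution does not
change during the rest of the epoch. The new call tests the idle elements
before $b_\ell$, its parent then tests those between $b_\ell$ and $b_{\ell-1}$,
and so on, until a violated one is found. If $\ell=\delta$, the elements before
$b_\ell$ are skipped, but $y_t$ does not violate them, again by
Lemma~\ref{lem:correct}. So $a_{t+1}$ is the idle element of smallest initial
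position that $y_t$ violates, and the algorithm stops if there is none.

We claim that
\begin{equation}\label{eq:claim}
y_t=\opt(A_t),
\end{equation}
and we use induction on $t$. For $t=0$ there is nothing to show. Let $t>0$, fix
$i\in[\ell]$, and write $b_i=a_{u+1}$, where $u<t$. Let $P$ be the range of the
outer call of $b_i$. The test that activated $b_i$ used the solution $y_u$. By
Lemma~\ref{lem:correct} and the induction hypothesis,
\[
y_u=\opt(P,B_{i-1})=\opt(A_u).
\]
The set $P$ contains all elements that were moved at that time, and also all
elements activated since, because $b_i$ is still pending. Thus
$A_u\setminus B_{i-1}\subseteq A_t\setminus B_i\subseteq P$, and
\[
y_u\in\X(P,B_{i-1})\subseteq\X(A_t\setminus B_i,B_{i-1})\subseteq
\X(A_u,\emptyset).
\]
By \eqref{eq:sandwich}, $\opt(A_t\setminus B_i,B_{i-1})=y_u$, and this solution
violates $b_i$. The set $\X(A_t\setminus B_{i-1},B_{i-1})$ contains $y_t$, so
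\eqref{eq:tight} applies and yields
\[
\opt(A_t\setminus B_{i-1},B_{i-1})=\opt(A_t\setminus B_i,B_i).
\]
Combining these equations for $i=1,\ldots,\ell$ proves \eqref{eq:claim}. As
$\opt(A_t)$ can only violate idle elements, the activated elements are indeed
the first-violator sequence $a_1,\ldots,a_N$.

While $a_u$ is pending, only elements of smaller initial position are
activated. The first activation after its outer call has returned concerns an
element of larger initial position. It follows that the set $B$ in the outer
call of $a_t$ has as many elements as the depth of $a_t$.

Now we count. The loop of the initial call makes $n$ tests. If $a_t$ has depth
less than $\delta$, the loop of its outer call tests all $\pos(a_t)-1$ elements
of smaller initial position, and it tests no other idle element. So $T\geq W$,
and there are at most $W$ tests of idle elements.

All other tests occur during openings, including the inner calls made there.
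The opening of the outer call of $a_t$ covers at most $t-1$ entries. A test
made during it is identified by the loop indices of that call and of the
running inner calls, and these form a decreasing sequence of length at most
$\delta-1$. So there are at most $\sum_{k=1}^{\delta-1}\binom{t-1}{k}$ such
tests, and every inner call is started by one of them. Both remaining bounds
follow from
\[
\sum_{t=1}^N\sum_{k=0}^{\delta-1}\binom{t-1}{k}
=\sum_{k=1}^{\delta}\binom{N}{k}\leq N^\delta.\qedhere
\]
\end{proof}

The sequence at stage $n$ is empty. We now describe how it grows as $s$
decreases. The \emph{nodes} at stage $s$ are $a_1,\ldots,a_{N_s}$ and a formal
\emph{root} $a_0$ of depth $0$. The set of node $a_t$ is $G_t$, and its
\emph{candidates} are the elements of
\[
Y_t=\{h\in R_s:\ h\mbox{ is extreme in }G_t\mbox{, but in no }G_u\mbox{ with }
u<t\}.
\]
The sets $Y_t$ are pairwise disjoint.

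\begin{Lemma}\label{lem:insert}
Consider the sequence at stage $s\geq1$, and let $h=h_s$.
\begin{itemize}
\item[(i)] If $h$ is not a candidate of any node, the sequence at stage $s-1$
  is the same, and its sets are $G_0-h,\ldots,G_{N_s}-h$.
\item[(ii)] If $h\in Y_t$, the sequence at stage $s-1$ arises by inserting $h$
  directly after $a_t$, and its sets are
  $G_0-h,\ldots,G_t-h,G_t,\ldots,G_{N_s}$. The depth of $h$ exceeds that of
  $a_t$ by one, and the other depths do not change.
\end{itemize}
\end{Lemma}

\begin{proof}
Stage $s-1$ starts from $G_0-h$. Suppose that it has reached $G_u-h$. If $h$ is
not extreme in $G_u$, then $\opt(G_u-h)=\opt(G_u)$, so both stages add the same
element next, or both stop. If $h$ is extreme in $G_u$, then $\opt(G_u-h)$
violates $h$, and $h$ has the smallest initial position outside $R_{s-1}$. So
stage $s-1$ adds $h$, reaches $G_u$, and agrees with stage $s$ from there on.
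The statement about depths holds because $h$ has a smaller initial position
than all other elements of the sequence.
\end{proof}

In case (ii), we call $h$ a \emph{child} of $a_t$. It is a node at exactly the
stages $0,\ldots,s-1$. Therefore,
\begin{equation}\label{eq:W}
W=\sum_{s=1}^n\ (\mbox{number of nodes of depth less than $\delta$ at stage $s$}).
\end{equation}

Let $\F_s$ be the $\sigma$-algebra generated by $h_{s+1},\ldots,h_n$. It
determines the sequences, sets and candidates at all stages from $s$ to $n$.
Given $\F_s$, the element $h_s$ is uniformly distributed in $R_s$, so
\begin{equation}\label{eq:backwards}
\mbox{each candidate at stage $s$ equals $h_s$ with conditional probability
$1/s$.}
\end{equation}
This is backwards analysis~\cite{Backwards}. It trades violated elements for
extreme ones, as the sampling lemma does for a single set~\cite{GW} and for a
family of modified samples~\cite{CGLS}.

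\section{Upper bound for boundary spaces}\label{sec:upper}

In this section we prove \eqref{eq:form} with $Z=2^\delta-1$. Every node has at
most $\delta$ candidates, and we need to show that most nodes have far fewer.
For this we adapt the \emph{hidden dimension} of Sharir and
Welzl~\cite{SW,MSW}, which is based on ranking the extreme elements $h$ of $G$
by the value $w(G-h)$.

Each node receives a \emph{label} $J$, a finite set of positive integers, and
keeps it at all lower stages. The root has label $\emptyset$, and we put
$\max\emptyset=0$. At stage $s$, order the candidates $h\in Y_t$ by increasing
$w(G_t-h)$, breaking ties by a fixed order on $H$. If $a_t$ has label $J$ and
$h_s$ is its $i$-th candidate, the new node $h_s$ receives the label
$J\cup\{i+\max J\}$. The size of a label is the depth of its node.

\begin{Lemma}\label{lem:labels}
At every stage, a node with label $J$ has at most $\delta-\max J$ candidates.
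In particular, all labels are subsets of $[\delta]$.
\end{Lemma}

\begin{proof}
At a given stage, put $K_0=\emptyset$ and
\[
K_t=\{g\in G_t:\ w(G_t-g)\leq w(G_{t-1})\},\qquad t\geq1.
\]
Since $w(G_{t-1})<w(G_t)$, all elements of $K_t$ are extreme in $G_t$. If
$t\geq1$ and $h\in Y_t$, then $\opt(G_{t-1}-h)=\opt(G_{t-1})$, and this solution
violates $a_t$. Hence
\begin{equation}\label{eq:above}
w(G_t-h)>w(G_{t-1}).
\end{equation}
So $Y_t$ and $K_t$ are disjoint, and $|Y_t|\leq\delta-|K_t|$ by
Lemma~\ref{lem:extreme}~(iii). It remains to show that $|K_t|\geq\max J$ when
$a_t$ has label $J$. This is true at stage $n$, and it is always true for the
root. We pass from stage $s$ to stage $s-1$, with $h=h_s$, and go through the
three kinds of nodes in Lemma~\ref{lem:insert}.

First, suppose that the set of $a_u$, $u\geq1$, changes from $G_u$ to $G_u-h$.
Then $h$ is not extreme in $G_{u-1}$. Moreover $h\notin K_u$, since $h$ is
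either in $Y_u$ or not extreme in $G_u$. Every $g\in K_u$ satisfies
\[
w(G_u-h-g)\leq w(G_u-g)\leq w(G_{u-1})=w(G_{u-1}-h),
\]
so $K_u$ loses no element.

Second, suppose that $h$ is the $i$-th candidate of $a_t$ and becomes a new
node. Its set is $G_t$, and the preceding set is $G_t-h$. The inequality
$w(G_t-g)\leq w(G_t-h)$ holds for the first $i$ candidates $g\in Y_t$, and by
\eqref{eq:above} also for all $g\in K_t$. These are at least $i+\max J$
elements, where $J$ is the label of $a_t$.

Finally, for a node after the new one, neither its set nor the preceding set
changes.
\end{proof}

Next we bound the number of nodes. Lemma~\ref{lem:reduction} requires the
$\delta$-th moment.

\begin{Lemma}\label{lem:moments}
For all real $\gamma>0$ and all integers $p\geq1$ and $0\leq s\leq n$,
\[
\E[(N_s+1)^p]\leq p!\left(\left(1+\frac1\gamma\right)^{\delta}
e^{\gamma(\lambda_n-\lambda_s)}\right)^p.
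\]
\end{Lemma}

\begin{proof}
Let $\theta=\gamma/(1+\gamma)$, so that $\theta+\theta^2+\cdots=\gamma$. Give
weight $\theta^{\max J}$ to a node with label $J$, and let $\Psi_s$ be the
total weight at stage $s$. Then $\Psi_n=1$, and
$N_s+1\leq\theta^{-\delta}\Psi_s$ by Lemma~\ref{lem:labels}. The $i$-th
candidate of a node would become a child with $\theta^i$ times its weight. By
\eqref{eq:backwards}, the increment $\Delta=\Psi_{s-1}-\Psi_s$ satisfies
\[
0\leq\Delta\leq1,\qquad\E[\Delta\mid\F_s]\leq\frac{\gamma}{s}\Psi_s.
\]
The function $f(z)=z(z+1)\cdots(z+p-1)$ is convex for $z>0$, and
$f(z+1)=(1+p/z)f(z)$. Thus $f(z+\Delta)\leq(1+p\Delta/z)f(z)$, which gives
\[
\E[f(\Psi_{s-1})\mid\F_s]\leq\left(1+\frac{p\gamma}{s}\right)f(\Psi_s).
\]
Starting from $f(\Psi_n)=p!$, we obtain
$\E[\Psi_s^p]\leq\E[f(\Psi_s)]\leq p!\,e^{p\gamma(\lambda_n-\lambda_s)}$.
\end{proof}

\begin{Theorem}\label{thm:upper}
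Run the move-to-front algorithm on a boundary space of dimension at most
$\delta$ with $n\geq1$ constraints, and let
\[
M=\left(e\left(1+\frac{\lambda_n}{\delta}\right)\right)^{\delta}.
\]
\begin{itemize}
\item[(i)] Expected number of tests and calls:
\[
\E[T]\leq(2^\delta-1)\,n+\delta!\,M^\delta,\qquad
\E[C]\leq1+\delta!\,M^\delta.
\]
\item[(ii)] Tail estimate: for all $c>0$,
\[
\Prob{T\geq c\,(\delta+1)2^{\delta+1}n+(cM)^\delta}\leq4e^{-c/2}.
\]
\end{itemize}
For fixed $\delta$, we have $\delta!\,M^\delta=O((\log n)^{\delta^2})$.
\end{Theorem}

\begin{proof}
(i) Lemma~\ref{lem:moments} with $s=0$ and $\gamma=\delta/\lambda_n$ yields
\begin{equation}\label{eq:Nmoments}
\E[N^p]\leq p!\,M^p.
\end{equation}
By Lemma~\ref{lem:reduction}, it remains to show $\E[W]\leq(2^\delta-1)n$.

For $J\subseteq[\delta]$, let $x_J(s)$ be the expected number of nodes with
label $J$ at stage $s$, and let $\sigma_J=\sum_{s=1}^nx_J(s)$. We have
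$\sigma_\emptyset=n$. Let $J\neq\emptyset$ and $J'=J-\max J$. A node with label
$J$ can only arise as a child of a node with label $J'$, and each such node has
at most one candidate that would receive the label $J$. By
\eqref{eq:backwards},
\[
\Prob{h_s\mbox{ becomes a node with label }J}\leq\frac{x_{J'}(s)}{s}.
\]
This node is then present at $s-1$ of the stages $1,\ldots,n$. Hence
\[
\sigma_J\leq\sum_{s=1}^n(s-1)\frac{x_{J'}(s)}{s}\leq\sigma_{J'},
\]
and $\sigma_J\leq n$ for all $J$. The nodes of depth less than $\delta$ are the
ones whose label is a proper subset of $[\delta]$. So \eqref{eq:W} gives
\[
\E[W]=\sum_{J\subsetneq[\delta]}\sigma_J\leq(2^\delta-1)\,n.
\]

(ii) Let $\gamma=\delta/(\delta+1)$. Then
$(1+1/\gamma)^\delta\leq\sqrt e\,2^\delta$ and
\[
\sum_{s=1}^ne^{\gamma(\lambda_n-\lambda_s)}\leq
\sum_{s=1}^n\left(\frac ns\right)^\gamma\leq\frac{n}{1-\gamma}=(\delta+1)n.
\]
As $W\leq\sum_{s=1}^n(N_s+1)$, Minkowski's inequality and
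Lemma~\ref{lem:moments} show that
\[
\E[W^p]\leq p!\,\left((\delta+1)2^{\delta+1}n\right)^p.
\]
If a nonnegative random variable $X$ has $\E[X^p]\leq p!\,\mu^p$ for all $p$,
then $\E[e^{X/(2\mu)}]\leq2$, and so $\Prob{X\geq c\mu}\leq2e^{-c/2}$. We apply
this to $W$ and, using \eqref{eq:Nmoments}, to $N$. The claim now follows from
Lemma~\ref{lem:reduction}.
\end{proof}

\section{Matching lower bound for smallest enclosing balls}\label{sec:lower}

The proof of Theorem~\ref{thm:upper} loses almost nothing if all nodes have as
many candidates as Lemma~\ref{lem:labels} allows. We construct point sets for
which this happens. The points form a tree of height $\delta$, and exchanging a
boundary point at some level forces new boundary points at all deeper levels.

Let $d\geq2$, $\delta=d+1$ and $m\geq2$. We consider words $u=u_1\cdots u_k$
over the alphabet $[m]$, of length $|u|=k\leq\delta$. The prefix of length
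$\ell$ is $u|_\ell$. For every nonempty word $v$ there will be a \emph{tree
point} $p_v$, whose \emph{level} is $|v|$. We define
\begin{align*}
\Path(u)&=\{p_{u|_\ell}:\ 1\leq\ell\leq|u|\},\\
\Left(u)&=\{p_{u_1\cdots u_{\ell-1}i}:\ 1\leq\ell\leq|u|,\ 1\leq i<u_\ell\}.
\end{align*}

\begin{Lemma}\label{lem:tree}
There are distinct tree points $p_v\in\R^d$ with the following property. For
every word $u$ of length $\delta$, the smallest enclosing ball $D_u$ of
$\Path(u)$ has the origin in its interior, and the tree points outside $D_u$
are exactly those in $\Left(u)$.
\end{Lemma}

\begin{proof}
Let $q_1,\ldots,q_\delta$ be the vertices of a regular simplex centered at the
origin. We replace them, one after the other, by small clusters of tree points.
Suppose that the levels up to $\ell$ have been constructed. For $|u|=\ell$, let
$D_u$ be the ball whose boundary passes through $\Path(u)$ and
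$q_{\ell+1},\ldots,q_\delta$. We maintain three properties.
\begin{itemize}
\item[(a)] These $\delta$ points are affinely independent, the center of $D_u$
  is in the interior of their convex hull, and the origin is in the interior
  of $D_u$.
\item[(b)] A tree point of level at most $\ell$ that is not in $\Path(u)$ lies
  outside $D_u$ if it is in $\Left(u)$, and in the interior of $D_u$ otherwise.
\item[(c)] For each $j>\ell$, the balls $D_u$ with $|u|=\ell$ have pairwise
  different outer unit normals at $q_j$.
\end{itemize}
They hold for $\ell=0$. For $\ell=\delta$ they imply the lemma, because by (a),
$D_u$ is then the smallest enclosing ball of $\Path(u)$.

Let $\ell<\delta$ and $q=q_{\ell+1}$. For $|u|=\ell$, let $\rho_u$ be the radius
of $D_u$ and $\nu_u$ its outer unit normal at $q$. By (c), we can choose
$1=\beta_1>\cdots>\beta_m>0$ such that
$\beta_m>\langle\nu_u,\nu_{u'}\rangle$ for all $u\neq u'$. For small
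$\varepsilon>0$, put
\[
p_{ui}=q+\varepsilon\beta_i\nu_u,\qquad i\in[m].
\]
As $\varepsilon\rightarrow0$, the ball $D_{ui}$ converges to $D_u$. For small
$\varepsilon$, this preserves (a), property (b) for the old tree points, and
property (c) for words with different prefixes of length $\ell$.

To check (b) for the new points, let $c$ and $\rho$ be the center and the
radius of $D_{ui}$. Since $\rho=\|p_{ui}-c\|$ and
$q-c\rightarrow\rho_u\nu_u$,
\begin{align*}
\|p_{u'i'}-c\|^2-\rho^2
&=2\varepsilon\langle q-c,\ \beta_{i'}\nu_{u'}-\beta_i\nu_u\rangle
  +O(\varepsilon^2)\\
&=2\varepsilon\rho_u\left(\beta_{i'}\langle\nu_u,\nu_{u'}\rangle-\beta_i\right)
  +o(\varepsilon).
\end{align*}
For $u'\neq u$, the expression in parentheses is negative. For $u'=u$, it is
positive if $i'<i$ and negative if $i'>i$. This proves (b).

It remains to check (c) for $D_{ui}$ and $D_{ui'}$ with $i\neq i'$. By (b), the
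two balls are different. Their boundaries share $\delta-1\geq2$ points, one of
which is $q_j$. Two different spheres with the same outer normal at a common
point have no other point in common, so the normals at $q_j$ differ.
\end{proof}

The counting in this and the next section involves the numbers
\[
e_0(s)=1,\qquad
e_j(s)=\sum_{r=s+1}^n\frac{e_{j-1}(r)}{r}
=\sum_{s<s_j<\cdots<s_1\leq n}\frac{1}{s_1\cdots s_j}.
\]
For fixed $j$ and $\alpha\in(0,1)$, comparison with integrals gives
\begin{equation}\label{eq:integral}
\lim_{n\rightarrow\infty}\frac1n\sum_{s=\lceil\alpha n\rceil}^ne_j(s)
=\int_\alpha^1\frac{\ln^j(1/\xi)}{j!}\,d\xi=:I_j(\alpha),
\qquad\lim_{\alpha\rightarrow0}I_j(\alpha)=1.
\end{equation}

\begin{Theorem}\label{thm:lower}
Let $d\geq2$ and $\varepsilon>0$. For all sufficiently large $n$, there is a
set of $n$ points in $\R^d$ on which the move-to-front algorithm has
\[
\E[T]\geq(2^{d+1}-1-\varepsilon)\,n.
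\]
\end{Theorem}

\begin{proof}
Fix $\alpha\in(0,1)$ and $m$. Let $H$ consist of the $\kappa=m+\cdots+m^\delta$
tree points of Lemma~\ref{lem:tree} and of $n-\kappa$ further points, so close
to the origin that they lie in all balls $D_u$.

For $G\subseteq H$, build a word $u(G)$ greedily. If $v$ has been built so far
and $|v|<\delta$, append the smallest $i$ with $p_{vi}\in G$, and stop if there
is none. If $u=u(G)$ has length $\delta$, then $G$ contains $\Path(u)$ and
avoids $\Left(u)$, so $\opt(G)=D_u$.

Call stage $s$ \emph{good} if for every word $v$ with $|v|<\delta$, the set
$R_s$ contains at least two of the points $p_{vi}$. Let $s$ be good,
$G\supseteq R_s$ and $u=u(G)$. Then $u$ has length $\delta$, and so has
$u(G-h)$ for every $h$. If $h\notin\Path(u)$, then $u(G-h)=u$. If
$h\in\Path(u)$, then $h\in\Left(u(G-h))$. Hence the extreme elements of $G$ are
exactly the points in $\Path(u)$.

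Give the root level $0$. We claim that \emph{at a good stage, every node of
level $k$ has a candidate of each level $\ell$ with $k<\ell\leq\delta$.} For the
root, take the points in $\Path(u(G_0))$. For $t\geq1$, the node $a_t$ is a
tree point in $\Left(u(G_{t-1}))$. If its level is $k$, then $u(G_t)$ agrees
with $u(G_{t-1})$ in the first $k-1$ letters and has a smaller $k$-th letter,
and $a_t\in\Path(u(G_t))$. So the words $u(G_0),u(G_1),\ldots$ decrease
lexicographically, and no earlier word has the prefix $u(G_t)|_k$. Let $h$ be
the point of level $\ell>k$ in $\Path(u(G_t))$. It lies on no earlier path.
Therefore it is extreme in no earlier set, and it is none of
$a_1,\ldots,a_{t-1}$. Its level shows that $h\neq a_t$. Thus $h\in R_s$ and
$h\in Y_t$, as claimed.

Let $J=\{k_1<\cdots<k_j\}\subseteq[\delta]$. A node has \emph{type} $J$ if the
chain of children leading from the root to it consists of tree points of levels
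$k_1,\ldots,k_j$, in this order. Such a node has depth $j$, and there are never
more than $\kappa$ nodes of one type. Let $z_J(s)$ be the expected number of
nodes of type $J$ at stage $s$. Put
\[
s_0=\lceil\alpha n\rceil,\qquad
\eta=\kappa\cdot\Prob{\mbox{stage $s_0$ is not good}},\qquad
\Lambda=\ln(1/\alpha).
\]
Whether stage $s$ is good is determined by $\F_s$, and if $s_0$ is good, then
so is every $s\geq s_0$. For $J\neq\emptyset$ and $J'=J-\max J$, the claim and
\eqref{eq:backwards} give
\[
z_J(s)\geq\sum_{r=s+1}^n\frac{z_{J'}(r)-\eta}{r},\qquad s\geq s_0.
\]
We have $z_\emptyset(s)=1$ and $\sum_{r=s_0+1}^n1/r\leq\Lambda$, so induction
on $|J|$ yields
\[
z_J(s)\geq e_{|J|}(s)-\eta\,(\Lambda+\cdots+\Lambda^{|J|}),\qquad s\geq s_0.
\]
As $n\rightarrow\infty$, the number of points $p_{vi}$ in $R_{s_0}$, for a
given $v$, tends to a binomial distribution with parameters $m$ and $\alpha$.
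There are at most $\kappa$ words $v$ to consider, and hence
\[
\limsup_{n\rightarrow\infty}\eta\leq\kappa^2(m+1)(1-\alpha)^{m-1}=:\eta_m.
\]
With Lemma~\ref{lem:reduction}, \eqref{eq:W} and \eqref{eq:integral}, we obtain
\[
\liminf_{n\rightarrow\infty}\frac{\E[T]}{n}\geq
\sum_{J\subsetneq[\delta]}
\left(I_{|J|}(\alpha)-\eta_m(\Lambda+\cdots+\Lambda^\delta)\right).
\]
For fixed $\alpha$, we have $\eta_m\rightarrow0$ as $m\rightarrow\infty$. If we
first choose $\alpha$ small and then $m$ large, the right-hand side exceeds
$2^\delta-1-\varepsilon$.
\end{proof}

\section{Lower bound without the heuristic}\label{sec:plain}

The \emph{plain algorithm} is the move-to-front algorithm with the line that
moves $h$ deleted. Welzl's analysis~\cite{Welzl} bounds its expected number of
tests by $c_\delta n$. We check that this is attained, so that the heuristic
improves the actual worst case and not just its analysis.

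\begin{Lemma}\label{lem:plain}
For fixed $d\geq2$ and $\delta=d+1$, there are sets of $n$ points in $\R^d$ on
which the plain algorithm performs at least $(c_\delta-o(1))n$ tests in
expectation.
\end{Lemma}

\begin{proof}
Let $q_1,\ldots,q_\delta$ be as in Lemma~\ref{lem:tree}. Distribute $n$
distinct points as evenly as possible over the $\delta$ segments from $q_k$ to
$(1+\varepsilon)q_k$. For small $\varepsilon$, the ball through one point of
each segment is the smallest enclosing ball of these points, and it has the
origin in its interior. It contains a point of a segment exactly if that point
is not farther out than the chosen one. So if $G$ meets all segments, then
$\opt(G)$ is the ball through the outermost points of $G$.

Fix $\alpha\in(0,1)$ and let $s_0=\lceil\alpha n\rceil$. The set $R_{s_0-1}$
meets all segments, except with probability exponentially small in $n$. Let
$1\leq j<\delta$, let $k_1,\ldots,k_j\in[\delta]$ be distinct, and let
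$n\geq s_1>\cdots>s_j\geq s_0$. Consider the event that $R_{s_0-1}$ meets all
segments and that each $h_{s_i}$ is the outermost point of $R_{s_i}$ on segment
$k_i$. Exposing the ordering backwards shows that its probability is at least
$1/(s_1\cdots s_j)$, minus an exponentially small term.

On this event, the call $\MTF(s_j-1,\{h_{s_1},\ldots,h_{s_j}\})$ is made. Indeed,
Lemma~\ref{lem:correct} also holds for the plain algorithm. The call with
$B=\{h_{s_1},\ldots,h_{s_{i-1}}\}$ therefore tests $h_{s_i}$ against
$\opt(R_{s_i-1},B)$. By \eqref{eq:sandwich}, this ball is
$\opt(R_{s_i-1}\cup B)$, and it does not contain $h_{s_i}$.

The loop of the last call makes $s_j-1$ tests. By \eqref{eq:integral}, the sum
over all $s_1,\ldots,s_j$ contributes at least $(I_{j-1}(\alpha)-o(1))n$ to the
expectation. There are $\delta!/(\delta-j)!$ choices of $k_1,\ldots,k_j$, and the
initial call contributes $n$. We let $\alpha\rightarrow0$ and note that
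$\sum_{j=0}^{\delta-1}\delta!/(\delta-j)!=c_\delta$.
\end{proof}

\section{Upper bound for random points}\label{sec:random}

The point sets of Section~\ref{sec:lower} are carefully arranged, whereas the
heuristic owes its reputation to experiments with random points. For the
uniform distribution in a ball, we now show that the multiplier in
\eqref{eq:form} is polynomial in $d$.

Here a point can only enter the first-violator sequence if it lies outside the
intersection of all unit balls that contain the earlier points. Such ball hulls
have been studied in fixed dimension~\cite{FKV,MM}. We need the dependence on
$d$, which we get from the $\varepsilon$-net theorem~\cite{HW,BEHW} in the
following form. For fixed $\varepsilon>0$ and any distribution on $\R^d$, a
sample of $O(d+\ln(1/\beta))$ independent points meets every halfspace of
measure at least $\varepsilon$, with probability at least $1-\beta$.

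\begin{Theorem}\label{thm:random}
Let $H$ consist of $n$ independent points, uniformly distributed in the unit
ball of $\R^d$, $d\geq2$. With $\delta=d+1$ and $M$ as in
Theorem~\ref{thm:upper}, the move-to-front algorithm has
\[
\E[T]\leq O(d^{3/2})\,n+\delta!\,M^\delta,
\]
where the implied constant is absolute.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:reduction} and \eqref{eq:Nmoments}, it suffices to bound
$\E[W]$. The points $h_1,\ldots,h_n$ are independent and uniform. Fix
$1\leq s<n$. If $h_{s+1}$ occurs in the first-violator sequence at stage $0$,
then some ball contains $R_s$ but not $h_{s+1}$. This ball is the smallest
enclosing ball of a subset of $H$, so its radius is at most $1$.

Sort $R_s$ by decreasing norm, and let $y_1,\ldots,y_s$ be the directions of its
points. They are independent uniform unit vectors, independent of the norms.
Extend them to an infinite sequence of such vectors. Let $\tau$ be the smallest
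number such that $\{y_1,\ldots,y_\tau\}$ meets all the halfspaces
\[
\left\{y:\ \langle y,v\rangle\geq\frac{1}{2\sqrt d}\right\},\qquad\|v\|=1.
\]
For a uniform unit vector $y$, we have $\E[\langle y,v\rangle^2]=1/d$ and
$\E[\langle y,v\rangle^4]\leq3/d^2$. By the Paley--Zygmund inequality and
symmetry, each of these halfspaces has measure at least $3/32$. The
$\varepsilon$-net theorem gives $\E[\tau]=O(d)$.

Suppose that $\tau\leq s$, and let $1-g$ be the $\tau$-th largest norm in
$R_s$. Consider a ball with center $c$ and radius $\rho\leq1$ that contains
$R_s$. There is a point $p\in R_s$ of norm at least $1-g$ whose direction $y$
satisfies $\langle y,-c\rangle\geq\|c\|/(2\sqrt d)$. Hence
\[
\rho\geq\langle p-c,y\rangle\geq1-g+\frac{\|c\|}{2\sqrt d}.
\]
Every point outside the ball has norm larger than
\[
\rho-\|c\|\geq\rho-2\sqrt d\,(\rho-1+g)\geq1-2\sqrt d\,g.
\]
The probability that $\|h_{s+1}\|>1-z$ is $\varphi(z)=1-\max\{0,1-z\}^d$. This
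function is concave on $[0,\infty)$ with $\varphi(0)=0$, so
$\varphi(2\sqrt d\,g)\leq2\sqrt d\,\varphi(g)$. Given $\tau$, the number
$\varphi(g)$ is the $\tau$-th smallest of $s$ independent uniform numbers in
$[0,1]$, and its expectation is $\tau/(s+1)$.

Given $\tau$, the point $h_{s+1}$ therefore occurs in the sequence with
probability at most $2\sqrt d\,\tau/(s+1)$. This bound is trivially true for
$\tau>s$ as well. We conclude that
\[
\E[W]\leq n+\sum_{s=1}^{n-1}s\cdot\frac{2\sqrt d\,\E[\tau]}{s+1}
=O(d^{3/2})\,n.\qedhere
\]
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the leading term of the
worst-case cost in every fixed dimension $d\geq2$. We do not claim that the
additive term $\delta!\,M^\delta$ is best possible. It comes from a worst-case
estimate for the work at the front of the list, and it dominates our bounds
unless $n$ is very large compared to $d$. We leave its true order open.

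\end{document}
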